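\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\End}{\mathsf{End}}
\newcommand{\id}{\mathit{id}}
\newcommand{\tie}{\!\bowtie\!}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitesimal bialgebras and triangular matrices]{Infinitesimal bialgebras, triangular matrices and dendriform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Aguiar's theorem that $\End(A)\oplus A\oplus A^*$ is a dendriform algebra for every infinitesimal bialgebra $A$. One computation with the Leibniz rule shows that this space is an algebra of $3\times3$ triangular block matrices. The mirror image of that computation supplies a Baxter operator. The eighteen formulas of the theorem are instances of two, and the dimension of $A$ plays no role.
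\end{abstract}
\maketitle

\section{Introduction}\label{S:int}

The purpose of this paper is to simplify the proof of a theorem of Aguiar which connects infinitesimal bialgebras with dendriform algebras.

Infinitesimal bialgebras, or $\epsilon$-bialgebras, go back to Joni and Rota~\cite{JR}. Such an object is an associative algebra $A$ with a coassociative comultiplication $\Delta(x)=x_1\otimes x_2$ that obeys the Leibniz rule
\begin{equation}\label{E:leibniz}
\Delta(yx)=y_1\otimes y_2x+yx_1\otimes x_2\,.
\end{equation}
Dendriform algebras are due to Loday~\cite{Lo}. They carry two operations $\succ$ and $\prec$, subject to the axioms~\eqref{E:dendri}.

In~\cite[Theorem 4.9]{A3}, which is singled out there as a main result, Aguiar gives eighteen formulas that define a dendriform structure on
\[D=\End(A)\oplus A\oplus A^*\]
for any $\epsilon$-bialgebra $A$. His proof is written for finite dimensional $A$. It takes from~\cite[Section 7]{A1} the construction of the Drinfeld double and the theorem that the double is quasitriangular. It then passes from the associative Yang-Baxter equation to a Baxter operator, and finds the formulas case by case with dual bases; two cases are written out. In infinite dimension the canonical element of the double does not exist. The associative product and the Baxter identity needed in that case are asserted in~\cite[Remark 4.10]{A3}, with the verification omitted.

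The closest later work is that of Aguiar and Loday~\cite[Sections 2 and 3]{AL}. They show that $T\mapsto\id\ast T$ and $T\mapsto T\ast\id$ are commuting Baxter operators on $\End(A)$, and deduce the part of the theorem that concerns this summand. Leroux~\cite[Proposition 3.2]{Le} gives a weighted version. These arguments do not treat the summands $A$ and $A^*$, and we know of no proof of the whole theorem other than the original one.

We treat the three summands together. The two convolution operators extend to maps $\beta,\gamma:D\to\End(A)$. The extensions satisfy the Baxter identity up to an extra term of rank at most one (Lemma~\ref{L:key}). This is exactly the term produced by the middle row and column when one multiplies two matrices of the form
\[\begin{bmatrix}\gamma(X)&a&T\\0&0&f\\0&0&\gamma(X)\end{bmatrix},\qquad X=T+a+f\in D\,.\]
So $D$ is an algebra of matrices, and there is no associativity to check (Proposition~\ref{P:matrix}). The same lemma shows that $\beta$ is a Baxter operator on this algebra (Proposition~\ref{P:baxter}). With $P=\beta\gamma=\gamma\beta$, the resulting operations are
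\[X\succ Y=P(X)Y+\beta(X)\gamma(Y)\quad\text{and}\quad X\prec Y=XP(Y)+\gamma(X)\beta(Y)\,,\]
and these two formulas contain all eighteen (Theorem~\ref{T:main}). The proof quotes no earlier result. In particular it needs neither the theory of the double, nor the Yang-Baxter equation, nor a basis of $A$.

Several ideas are borrowed. The operator $\beta$ is that of~\cite[Remark 4.10]{A3}, and the passage from Baxter operators to dendriform algebras is also Aguiar's~\cite{A2}, \cite[Proposition 4.5]{A3}. Restricted to $\End(A)$, Lemma~\ref{L:key} and Proposition~\ref{P:baxter} are the computations of~\cite[Propositions 3.2 and 2.5]{AL}, and the matrices reduce to the familiar description of a Baxter operator as a map whose graph is a subalgebra. What we add is the extension of the lemma to $D$, the $3\times3$ matrices that account for its extra term, and the uniform formulas.

The proof occupies Sections~\ref{S:conv} and~\ref{S:dendri}. Section~\ref{S:cons} is a complement, in which the pre-Lie and quasitriangular constructions of~\cite{A3} are recovered from $D$.

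\subsection*{Notation and basic terminology}
We work over an arbitrary field $k$, and $A$ is an $\epsilon$-bialgebra of any dimension, with multiplication $\mu$. No unit or counit is assumed. Summation is implicit in $\Delta(x)=x_1\otimes x_2$ and in $(\Delta\otimes\id)\Delta(x)=x_1\otimes x_2\otimes x_3$. Juxtaposition of linear maps is composition, and $T\ast S=\mu(T\otimes S)\Delta$ is convolution. Statements of~\cite{A3,AL,Le} are numbered as in the arXiv versions.

\section{Convolution operators}\label{S:conv}

Throughout, $X=T+a+f$ and $Y=S+b+g$ are elements of $D$, with $T,S\in\End(A)$, $a,b\in A$ and $f,g\in A^*$. For $U\in\End(A)$ we define elements of $D$ by
\[UX=UT+U(a)\quad\text{and}\quad XU=TU+fU\,.\]
In other words, we regard $a$ as a map $k\to A$, compose whenever composition makes sense, and put $Uf=aU=0$. The composite of $g:A\to k$ and $a:k\to A$ is the endomorphism
\[a\tie g:\ x\mapsto g(x)a\,.\]

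\begin{defi}\label{D:conv}
The linear maps $\beta,\gamma,P:D\to\End(A)\subseteq D$ are given by
\begin{align*}
\beta(X)(x)&=x_1T(x_2)+xa+f(x_2)x_1\,,\\
\gamma(X)(x)&=T(x_1)x_2+ax+f(x_1)x_2\,,\\
P(X)(x)&=x_1T(x_2)x_3+x_1ax_2+f(x_2)x_1x_3\,.
\end{align*}
\end{defi}

We give the terms, in the same order, the names they have in~\cite{A3}:
\begin{equation}\label{E:names}
\begin{aligned}
\beta(X)&=\id\ast T+R_a+L_f\,,\\
\gamma(X)&=T\ast\id+L_a+R_f\,,\\
P(X)&=\id\ast T\ast\id+P_a+P_f\,.
\end{aligned}
\end{equation}
Associativity and coassociativity give $\id\ast\gamma(X)=P(X)=\beta(X)\ast\id$, that is,
\begin{equation}\label{E:commute}
\beta\gamma=P=\gamma\beta\,.
\end{equation}

The next lemma is the only place where the Leibniz rule enters.

\begin{lemm}\label{L:key}
For all $X,Y\in D$,
\begin{align}
\gamma(X)\gamma(Y)&=\gamma\bigl(\gamma(X)Y+X\gamma(Y)+a\tie g\bigr)\,,\label{E:gamma}\\
\beta(X)\beta(Y)&=\beta\bigl(\beta(X)Y+X\beta(Y)+a\tie g\bigr)\,.\label{E:beta}
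\end{align}
\end{lemm}

\begin{proof}
Put $U=\gamma(X)$, $V=\gamma(Y)$ and $F(y,z)=T(y)z+f(y)z$, so that $U(x)=ax+F(x_1,x_2)$. By~\eqref{E:leibniz},
\[U(yx)=U(y)x+F(yx_1,x_2)\,.\]
Apply $U$ to the three terms of $V(x)$, using this rule for the first two and the definition of $U$ for the third:
\begin{alignat*}{2}
U\bigl(S(x_1)x_2\bigr)&=(US)(x_1)\,x_2&&+F\bigl(S(x_1)x_2,\,x_3\bigr)\,,\\
U(bx)&=U(b)\,x&&+F(bx_1,\,x_2)\,,\\
U\bigl(g(x_1)x_2\bigr)&=g(x_1)\,ax_2&&+F\bigl(g(x_1)x_2,\,x_3\bigr)\,.
\end{alignat*}
On the right, the first column adds up to $\gamma(UY+a\tie g)(x)$, and the second to $F\bigl(V(x_1),x_2\bigr)=\gamma(XV)(x)$. This proves~\eqref{E:gamma}.

Reversing both the multiplication and the comultiplication of $A$ preserves~\eqref{E:leibniz}, exchanges $\beta$ with $\gamma$, and has no effect on composition of maps. Hence~\eqref{E:beta} is~\eqref{E:gamma} for the reversed $\epsilon$-bialgebra.
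\end{proof}

\section{Dendriform algebras}\label{S:dendri}

\begin{defi}[\cite{Lo}]
Two bilinear operations $\succ$ and $\prec$ on a vector space form a \emph{dendriform structure} if, with $X\star Y=X\succ Y+X\prec Y$,
\begin{equation}\label{E:dendri}
\begin{aligned}
(X\prec Y)\prec Z&=X\prec(Y\star Z)\,,\\
(X\succ Y)\prec Z&=X\succ(Y\prec Z)\,,\\
(X\star Y)\succ Z&=X\succ(Y\succ Z)\,.
\end{aligned}
\end{equation}
\end{defi}

The first half of Lemma~\ref{L:key} makes $D$ into an algebra.

\begin{prop}\label{P:matrix}
The following product on $D$ is associative:
\begin{equation}\label{E:product}
X\cdot Y=\gamma(X)Y+X\gamma(Y)+a\tie g\,.
\end{equation}
\end{prop}

\begin{proof}
Consider the injective linear map
\[M:D\to\End(A\oplus k\oplus A)\,,\qquad
M(X)=\begin{bmatrix}\gamma(X)&a&T\\0&0&f\\0&0&\gamma(X)\end{bmatrix}.\]
We have
\[M(X)M(Y)=\begin{bmatrix}
\gamma(X)\gamma(Y)&\gamma(X)(b)&\gamma(X)S+a\tie g+T\gamma(Y)\\
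0&0&f\gamma(Y)\\
0&0&\gamma(X)\gamma(Y)\end{bmatrix}.\]
The entries above the diagonal are the three components of $X\cdot Y$, and $\gamma(X)\gamma(Y)=\gamma(X\cdot Y)$ by~\eqref{E:gamma}. Thus $M(X)M(Y)=M(X\cdot Y)$.
\end{proof}

The term $a\tie g$ vanishes if $X$ or $Y$ lies in $\End(A)$. So~\eqref{E:commute} and~\eqref{E:product} give
\begin{equation}\label{E:two}
\begin{aligned}
\beta(X)\cdot Y&=P(X)Y+\beta(X)\gamma(Y)\,,\\
X\cdot\beta(Y)&=XP(Y)+\gamma(X)\beta(Y)\,.
\end{aligned}
\end{equation}
We now use the second half of the lemma.

\begin{prop}\label{P:baxter}
The map $\beta$ is a Baxter operator on $(D,\cdot)$, that is,
\begin{equation}\label{E:baxter}
\beta(X)\cdot\beta(Y)=\beta\bigl(\beta(X)\cdot Y+X\cdot\beta(Y)\bigr)\,.
\end{equation}
\end{prop}

\begin{proof}
Expand the left side by~\eqref{E:product} and~\eqref{E:commute}, and apply~\eqref{E:beta} to the pairs $(\gamma(X),Y)$ and $(X,\gamma(Y))$. Each pair has a member in $\End(A)$, so
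\begin{align*}
\beta(X)\cdot\beta(Y)&=\beta\bigl(\gamma(X)\bigr)\beta(Y)+\beta(X)\beta\bigl(\gamma(Y)\bigr)\\
&=\beta\bigl(P(X)Y+\gamma(X)\beta(Y)\bigr)+\beta\bigl(\beta(X)\gamma(Y)+XP(Y)\bigr)\,.
\end{align*}
By~\eqref{E:two}, this is the right side of~\eqref{E:baxter}.
\end{proof}

\begin{theo}[{\cite[Theorem 4.9]{A3}}]\label{T:main}
For every $\epsilon$-bialgebra $A$, the operations
\[X\succ Y=P(X)Y+\beta(X)\gamma(Y)\quad\text{and}\quad X\prec Y=XP(Y)+\gamma(X)\beta(Y)\]
form a dendriform structure on $\End(A)\oplus A\oplus A^*$. On the summands they read as follows.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
X,Y&X\succ Y&X\prec Y\\ \hline
a,b&P_a(b)+R_aL_b&L_aR_b\\
a,g&R_aR_g&L_aL_g\\
a,S&P_aS+R_a(S{\ast}\id)&L_a(\id{\ast}S)\\
f,b&P_f(b)+L_fL_b&fP_b+R_fR_b\\
f,g&L_fR_g&fP_g+R_fL_g\\
f,S&P_fS+L_f(S{\ast}\id)&f(\id{\ast}S{\ast}\id)+R_f(\id{\ast}S)\\
T,b&(\id{\ast}T{\ast}\id)(b)+(\id{\ast}T)L_b&TP_b+(T{\ast}\id)R_b\\
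T,g&(\id{\ast}T)R_g&TP_g+(T{\ast}\id)L_g\\
T,S&(\id{\ast}T{\ast}\id)S+(\id{\ast}T)(S{\ast}\id)&T(\id{\ast}S{\ast}\id)+(T{\ast}\id)(\id{\ast}S)
\end{array}\]
\end{theo}

\begin{proof}
By~\eqref{E:two}, $X\succ Y=\beta(X)\cdot Y$ and $X\prec Y=X\cdot\beta(Y)$. By~\eqref{E:baxter}, $\beta(X\star Y)=\beta(X)\cdot\beta(Y)$. Since the product is associative, the two sides of the three axioms~\eqref{E:dendri} have the respective common values
\[X\cdot\beta(Y)\cdot\beta(Z)\,,\qquad\beta(X)\cdot Y\cdot\beta(Z)\,,\qquad\beta(X)\cdot\beta(Y)\cdot Z\,.\]
The table is obtained by substituting~\eqref{E:names} and recalling that $Ug=aU=0$ for $U\in\End(A)$.
\end{proof}

The last row of the table is the dendriform structure on $\End(A)$ of~\cite[Corollary 4.14]{A3}.

\begin{rem}\label{R:double}
Formula~\eqref{E:product} gives
\[a\cdot b=ab\,,\quad(f\cdot g)(x)=g(x_1)f(x_2)\,,\quad a\cdot f=a\tie f\,,\quad f\cdot a=f(a_1)a_2+fL_a\,.\]
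For finite dimensional $A$, these are the rules that determine the multiplication of the Drinfeld double~\cite[Proposition 2.3]{A3}. So, although the double was not used above, $M$ is a faithful representation of it, of dimension $2\dim A+1$.
\end{rem}

\section{Pre-Lie algebras and quasitriangular bialgebras}\label{S:cons}

The structures on $A$ found in~\cite[Theorems 3.2 and 4.6]{A3} appear as a subalgebra and a quotient of $D$. The original proofs of these two theorems take a few lines each, and we do not claim to shorten them.

\begin{coro}[{\cite[Theorem 3.2]{A3}}]\label{C:prelie}
The operation $a\circ b=b_1ab_2$ on $A$ is pre-Lie: the expression $a\circ(b\circ c)-(a\circ b)\circ c$ is symmetric in $a$ and $b$.
\end{coro}

\begin{proof}
On $D$ put $X\circ Y=X\succ Y-Y\prec X$, which is the commutator $[\beta(X),Y]$ in $(D,\cdot)$. The Jacobi identity and~\eqref{E:baxter} give
\[X\circ(Y\circ Z)-Y\circ(X\circ Z)=\bigl[[\beta(X),\beta(Y)],Z\bigr]=(X\circ Y-Y\circ X)\circ Z\,.\]
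For $a,b\in A$, the table gives $a\circ b=P_a(b)+R_aL_b-L_bR_a=b_1ab_2$.
\end{proof}

From now on repeated indices are summed. The $\epsilon$-bialgebra $A$ is \emph{quasitriangular}~\cite{A1,A3} if
\begin{equation}\label{E:inner}
\Delta(x)=u_i\otimes v_ix-xu_i\otimes v_i
\end{equation}
for a solution $r=u_i\otimes v_i\in A\otimes A$ of the associative Yang-Baxter equation $r_{12}r_{23}-r_{13}r_{12}=r_{23}r_{13}$. In view of~\eqref{E:inner}, this equation reads
\begin{equation}\label{E:ayb}
\Delta(u_i)\otimes v_i=u_i\otimes u_j\otimes v_jv_i\,.
\end{equation}

\begin{prop}[{\cite[Theorem 4.6 and Proposition 4.13]{A3}}]\label{P:quasi}
If $A$ is quasitriangular, then $x\succ y=u_ixv_iy$ and $x\prec y=xu_iyv_i$ form a dendriform structure on $A$, and
\[\pi:D\to A\,,\qquad\pi(X)=T(u_i)v_i+a+f(u_i)v_i\,,\]
is a morphism of dendriform algebras.
\end{prop}

\begin{proof}
Since $\pi$ is onto, it suffices to show that $\pi(X\cdot Y)=\pi(X)\pi(Y)$ and $\pi\bigl(\beta(X)\bigr)=u_i\pi(X)v_i$. Let $U$, $V$ and $F$ be as in the proof of Lemma~\ref{L:key}. By the definition of $\pi$ and by~\eqref{E:inner},
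\begin{equation}\label{E:pi}
\pi(X)=a+F(u_j,v_j)\quad\text{and}\quad\pi(X)y=U(y)+F(yu_j,v_j)\,.
\end{equation}
By~\eqref{E:product} and~\eqref{E:ayb}, respectively,
\begin{align*}
\pi(X\cdot Y)&=U\bigl(S(u_i)\bigr)v_i+U(b)+g(u_i)av_i+F\bigl(V(u_i),v_i\bigr)\,,\\
F\bigl(V(u_i),v_i\bigr)&=F\bigl(S(u_i)u_j,v_j\bigr)v_i+F(bu_j,v_j)+g(u_i)F(u_j,v_j)v_i\,.
\end{align*}
Pairing the terms by means of~\eqref{E:pi}, we get
\[\pi(X\cdot Y)=\pi(X)\bigl(S(u_i)v_i+b+g(u_i)v_i\bigr)=\pi(X)\pi(Y)\,.\]
Finally,~\eqref{E:ayb} gives
\[\pi\bigl(\beta(X)\bigr)=\beta(X)(u_i)\,v_i=u_iav_i+u_iF(u_j,v_j)v_i=u_i\pi(X)v_i\,.\qedhere\]
\end{proof}

\end{document}
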